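\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\|#1\|_\star}
\newcommand{\hs}{\widehat s_n}
\newcommand{\hmu}{\widehat\mu_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
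\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dimension-free spectral laws and filter risks without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For i.i.d.\ observations in a Hilbert space with trace-class covariance, Cheng~\cite{C} recently proved two nonasymptotic deterministic equivalents. One describes the spectrum of the Gram matrix, and the other describes the prediction risk of analytic spectral filters. Both proofs follow resolvent traces along an $n$-step backward interpolation path.

We give a short proof of both theorems that uses no path. After whitening by the regularized population covariance, it suffices to remove a single observation and to apply a scalar stability inequality. The resulting estimates hold at every spectral parameter off $[0,\infty)$, so the mean value property carries them across the spectral gap.

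The conclusions are also somewhat stronger. The exponents $17$, $23$ and $26$ of the stability parameter become $9$, $13$ and $15$, the logarithms in that parameter disappear, and no sample-size or source condition is needed.
\end{abstract}

\section{Introduction}
In kernel methods and functional data analysis, the observations $x_1,\dots,x_n$ lie in a fixed Hilbert space and their covariance $\Sigma$ is trace class. The bulk of the sample spectrum then moves toward zero as $n$ grows, and estimates from proportional asymptotics do not reach its scale. Building on~\cite{CM}, Cheng~\cite{C} answered two questions at this scale.
\begin{enumerate}
\item \emph{The empirical spectrum.} How close is the spectral law of the Gram matrix to the solution of the Marchenko--Pastur equation for $\Sigma$?
\item \emph{The risk of spectral filters.} How close are the variance and squared bias of a filter, such as ridge regression or gradient flow, to deterministic expressions in $\Sigma$?
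\end{enumerate}
The proofs in~\cite{C} remove all $n$ observations in turn and compensate for each by a multiple of $\Sigma$. They require a stability theory for the resulting path, with separate arguments for its two halves, followed by martingale and drift estimates along it. We show that this construction can be omitted.

\subsection{Our contributions}
\begin{enumerate}
\item \emph{The spectral law.} Theorem~\ref{thm:spectrum} implies \cite[Theorem~1]{C}. Its error bound has a smaller exponent and holds without a sample-size condition.
\item \emph{The prediction risk.} Theorem~\ref{thm:risk} implies \cite[Theorem~2]{C}. It holds for every signal and places no upper limit on the stability parameter of the contour.
\item \emph{A direct proof.} Section~\ref{sec:core} derives the resolvent estimates behind both theorems from three lemmas. The first bounds the whitened resolvent, the second bounds fluctuations, and the third computes expectations. The whole argument involves only the sample sizes $n$ and $n-1$.
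\end{enumerate}
No result of~\cite{C} is used. We quote standard concentration inequalities and the existence of the Marchenko--Pastur law in finite dimension, and we prove everything else.

\subsection{Related work}
\begin{description}
\item[Dimension-free equivalents.] The model, the deterministic equivalents and the contour representation of the risk are those of~\cite{C}. So are the smoothing step for interval masses and the reduction of mixed resolvents to divided differences. That reduction also appears, in the proportional regime, in~\cite{SD}. Earlier dimension-free results concern ridge regression at real regularization parameters~\cite{CM,MS}.

\item[The leave-one-out method.] Our outline is the classical one~\cite{SB,BZ,HLN}: show that the mean Stieltjes transform nearly solves the limiting equation, and then invoke stability. Quantitative versions with an intermediate deterministic resolvent appear in~\cite{LC,Cho}, and a dimension-free version on the negative axis appears in~\cite{MS}. Louart~\cite{Lou} allows arbitrary aspect ratios and works with the same cone as our Lemma~\ref{lem:cone}, but his constants depend on a fixed compact set of spectral parameters. Our point is that, after whitening, this outline suffices for the full results of~\cite{C}.

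\item[Other borrowed ideas.] Whitening by $(n\Sigma+\lambda)^{-1/2}$ is standard in kernel ridge regression~\cite{CDV}. Bounding a quadratic form from below by a bounded empirical process follows~\cite{KM}. Lemma~\ref{lem:stability} is a quantitative form of the Cauchy--Schwarz uniqueness argument in~\cite{SB}. The multiplier in Lemma~\ref{lem:mean} is a familiar device from complex Tauberian theory; see~\cite{New} and~\cite[Chapter~4]{ABHN}.
\end{description}

\paragraph{Notation.}
Let $\D=\C\setminus[0,\infty)$ and $|z_-|=\dist(z,[0,\infty))$. The Stieltjes transform of $\mu$ is $\int(t-z)^{-1}\mu(\de t)$. Operators act on the complexification of the underlying space, with operator norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_F$. We write $f[z,z']=(f(z)-f(z'))/(z-z')$, read as the derivative when $z=z'$. Throughout, $\nu,\kappa>0$ are fixed, $n\ge2$, and $2\le p\le\kappa\log n$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\nu$, $\kappa$ and the constant $C_x$ below.

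\section{Model and main results}

\subsection{Model setup}
Let $\cH$ be a real separable Hilbert space of finite or infinite dimension. Let $X:\cH\to\R^n$ have rows $x_i^*$, and put $T=X^*X=\sum_ix_ix_i^*$.

\begin{assumption}[Features]\label{as:features}
The $x_i$ are independent copies of $x=\sum_j\sqrt{\sigma_j}\,z_je_j$. Here $(e_j)$ is an orthonormal basis, $1=\sigma_1\ge\sigma_2\ge\dots\ge0$ is summable, and the $z_j$ are centered and uncorrelated with unit variance. Thus $\Sigma=\E xx^*=\sum_j\sigma_je_je_j^*$. For some $C_x>0$, at least one of the following holds.
\begin{enumerate}
\item[(i)] The $z_j$ are independent, and $\|z_j\|_{L^q}\le C_x\sqrt q$ for all $q\ge1$.
\item[(ii)] For every $m$ and every convex $1$-Lipschitz $f:\R^m\to\R$, the variable $Z=f(z_1,\dots,z_m)$ satisfies $\P(|Z-\E Z|\ge t)\le2e^{-t^2/C_x^2}$ for all $t>0$.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) enter only through the following inequality.

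\begin{proposition}[Hanson--Wright]\label{prop:hw}
For every bounded operator $A$ and every $q\ge2$,
\[
\|x^*Ax-\Tr(\Sigma A)\|_{L^q}\le Cq\,\|\Sigma^{1/2}A\Sigma^{1/2}\|_F,
\]
where $C$ depends only on $C_x$.
\end{proposition}
In finite dimension, this follows by integrating the tail bounds of \cite[Theorem~1.1]{RV} and \cite[Theorem~2.3]{Ada} for the real and imaginary parts of $A$. Truncating the series for $x$ and applying Fatou's lemma gives the general case.

\paragraph{The stability parameter.}
Taking $A=ee^*$ gives a constant $L=L(C_x)\ge1$ with $\E(e^*x)^4\le L(e^*\Sigma e)^2$ for all $e\in\cH$. Define
\begin{equation}\label{eq:K}
\rho=\frac1{256L},\qquad
\lambda_n=n^{-\nu}+\frac1\rho\sum_{j>\rho n}\sigma_j,\qquad
K_n(z)=\frac{|z|+\lambda_n}{|z_-|}\ge1 .
\end{equation}
Splitting the sum at $j=\rho n$ shows that
\begin{equation}\label{eq:df}
\Tr\big(\Sigma(n\Sigma+\lambda)^{-1}\big)\le2\rho\qquad\text{for all }\lambda\ge\lambda_n .
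\end{equation}

The corresponding parameter in~\cite{C} is
\[
\Lambda_n(z)=\min_m\frac{|z|+n\sigma_{m+1}+\tau_1(m)\log n\,\log\big(n\tau_1(m)/\sigma_{m+1}\big)}{|z_-|},
\qquad \tau_1(m)=\sum_{j>m}\sigma_j .
\]
The minimum runs over $1\le m\le\rho(\lfloor n/2\rfloor-2)$, and the last term is zero when $\sigma_{m+1}=0$. The theorems there assert that a suitable $\rho=\rho(C_x)$ exists, and their proof chooses it from a fourth-moment constant as in~\eqref{eq:K}. Every such $m$ is at most $\rho n$, so
\begin{equation}\label{eq:compare}
K_n(z)\le C\Lambda_n(z)\qquad\text{whenever }|z_-|\ge n^{-\nu}.
\end{equation}

\subsection{Main result I: The spectral law}\label{sec:spectrum}
Let $\hmu$ be the empirical law of the $n$ eigenvalues of $XX^*$, and let $\hs$ be its Stieltjes transform. The deterministic equivalent is defined by
\begin{equation}\label{eq:mp}
F(s_n(z))=z,\qquad\text{where}\quad F(u)=-\frac1u+\sum_j\frac{\sigma_j}{1+n\sigma_ju}.
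\end{equation}
By Lemma~\ref{lem:existence}, this equation determines the Stieltjes transform $s_n$ of a probability measure $\mu_n$ on $[0,\infty)$. For $J=[t_1,t_2]$ and $0<h<(t_2-t_1)/2$, let $J_h^\pm=[t_1\mp h,\,t_2\pm h]$.

\begin{theorem}[Spectral law]\label{thm:spectrum}
Let Assumption~\ref{as:features} hold.
\begin{enumerate}
\item[(i)] For every $z\in\D$,
\[
\|\hs(z)-s_n(z)\|_{L^p}\le C\,\frac{p^{3/2}K_n(z)^9}{n|z|}.
\]
\item[(ii)] For all $J,h$ as above and all $\eta,D>0$, with probability at least $1-n^{-D}$,
\[
|\hmu(J)-\mu_n(J)|\le C_D\frac{(\log n)^{3/2}}n\int_{J_h^+}\frac{K_n(t+\iu\eta)^9}{|t+\iu\eta|}\,\de t+\frac{8\eta}{\pi h}+\mu_n(J_h^+\setminus J_h^-),
\]
where $C_D$ depends only on $C_x$, $\nu$ and $D$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:spectrum}.

\begin{remark}[Comparison with {\cite[Theorem~1]{C}}]
That theorem assumes $|z_-|\ge n^{-\nu}$ and $n\ge C\Lambda_n(z)^{16}$. It gives the same bounds with $p^2$, $(\log n)^2$ and $\Lambda_n^{17}$ in place of $p^{3/2}$, $(\log n)^{3/2}$ and $K_n^9$. It therefore follows from Theorem~\ref{thm:spectrum} and~\eqref{eq:compare}.

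As an example, take $\sigma_j=j^{-a}$ with $a>1$, and $\nu=a$. At $z=n\sigma_n(t+\iu h)$, with $t>0$ fixed and $0<h\le1$, we have $K_n(z)=O_{a,t}(1/h)$. The rescaled error then vanishes at heights $h=n^{-\delta}$ for all $\delta<1/9$, compared with $\delta<1/17$ in~\cite{C}.
\end{remark}

\subsection{Main result II: The risk of spectral filters}\label{sec:risk}
Let $y=X\beta+\varepsilon$, where $\beta\in\cH$, $\E[\varepsilon\mid X]=0$ and $\E[\varepsilon\varepsilon^*\mid X]=\tau^2I$. A filter $\varphi$ with residual $\psi(t)=1-t\varphi(t)$ defines the estimator $\varphi(T/n)X^*y/n$. Its conditional variance and squared bias are
\[
\mathscr V=\frac{\tau^2}{n^2}\Tr\big(\Sigma T\varphi(T/n)^2\big),\qquad
\mathscr B=\|\Sigma^{1/2}\psi(T/n)\beta\|^2 .
\]
Choose $\eta_n\ge0$ so that $I_n=[n\eta_n,\infty)$ contains the support of $\mu_n$. Let $\cA_n$ be the event that all eigenvalues of $XX^*$ lie in $I_n$.

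\begin{assumption}[Analytic filter]\label{as:filter}
There is an open set $\Omega\supset\{0\}\cup I_n$, symmetric under conjugation and possibly disconnected, with piecewise smooth, positively oriented boundary $\Gamma$. The function $z\mapsto\varphi(z/n)$ extends holomorphically from $I_n$ to a neighborhood of $\overline\Omega$, and the extension commutes with conjugation. Its residual satisfies $\psi(z/n)\to0$ as $z\to\infty$ in $\overline\Omega$, and $\int_\Gamma|\psi(z/n)|\,|\de z|<\infty$.
\end{assumption}

Let $\alpha(\de z)=\psi(z/n)\,\de z/(2\pi\iu z)$. This is a finite complex measure on $\Gamma$, and we write $\|\alpha\|$ for its total variation. With $\omega=-1/s_n$, the effective variance and squared bias of~\cite{C} are
\begin{align*}
\mathsf V&=\tau^2\iint_{\Gamma^2}\big(\omega[z,z']-1\big)\,\alpha(\de z)\alpha(\de z'),\\
\mathsf B&=\iint_{\Gamma^2}\omega[z,z']\;\beta^*\big(I+ns_n(z)\Sigma\big)^{-1}\Sigma\big(I+ns_n(z')\Sigma\big)^{-1}\beta\;\alpha(\de z)\alpha(\de z').
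\end{align*}

\begin{theorem}[Risk of analytic filters]\label{thm:risk}
Let Assumptions~\ref{as:features} and~\ref{as:filter} hold, and suppose that
\[
\Delta:=1+\sup_{z\in\Gamma}\frac{|z|+\lambda_n}{\dist(z,I_n)}<\infty .
\]
Then
\begin{align*}
\|\ind_{\cA_n}(\mathscr V-\mathsf V)\|_{L^p}&\le C\,\frac{\tau^2p^{3/2}\Delta^{13}\|\alpha\|^2}{n},\\
\|\ind_{\cA_n}(\mathscr B-\mathsf B)\|_{L^p}&\le C\,\frac{p^{3/2}\Delta^{15}\,\beta^*(n\Sigma+\lambda_n)^{-1}\beta}{n^{3/2}}\Big(\int_\Gamma(|z|\vee n\eta_n)\,|\alpha|(\de z)\Big)^2 .
\end{align*}
\end{theorem}
The proof is in Appendix~\ref{app:risk}.

\begin{remark}[Comparison with {\cite[Theorem~2]{C}}]
Put $d_\Gamma=\dist(\Gamma,I_n)$ and $\Delta_\Gamma=\Lambda_n(-d_\Gamma)\vee\sup_{z\in\Gamma}|z|/\dist(z,I_n)$. That theorem assumes $\beta=\Sigma^{1/2}\theta$, $d_\Gamma\ge n^{-C_\Gamma}$ and $\Delta_\Gamma\le C_\Gamma n^{1/16}/\log n$. It bounds the two errors by constant multiples of
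\[
\frac{\tau^2p^2\Delta_\Gamma^{23}\|\alpha\|}n\int_\Gamma\frac{|z|\vee n\eta_n}{\dist(z,I_n)}\,|\alpha|(\de z)
\quad\text{and}\quad
\frac{p^{3/2}\Delta_\Gamma^{26}\|\theta\|^2}{n^{5/2}}\Big(\int_\Gamma(|z|\vee n\eta_n)\,|\alpha|(\de z)\Big)^2 .
\]
To recover these bounds, take $\nu=C_\Gamma$. Then~\eqref{eq:compare} at $-d_\Gamma$ gives $\Delta\le C\Delta_\Gamma$. It remains to note that $\dist(z,I_n)\le2(|z|\vee n\eta_n)$ and $\beta^*(n\Sigma+\lambda_n)^{-1}\beta\le\|\theta\|^2/n$.
\end{remark}

\section{The whitened leave-one-out argument}\label{sec:core}
In this section, Assumption~\ref{as:features} holds. We fix $\lambda\ge\lambda_n$ and $z,z'\in\D$, and set
\[
K=\frac{|z|+\lambda}{|z_-|}\vee\frac{|z'|+\lambda}{|z'_-|}.
\]
A prime indicates evaluation at $z'$. Statements about one spectral parameter are covered by taking $z'=z$. All proofs are in Appendix~\ref{app:core}.

\subsection{Whitening}
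The resolvent and its deterministic equivalent are
\[
R=(T-z)^{-1},\qquad M=-z^{-1}\big(I+ns_n(z)\Sigma\big)^{-1}.
\]
Let $W=(n\Sigma+\lambda)^{1/2}$ and $v_i=W^{-1}x_i$, and define
\[
S=\E v_iv_i^*=\Sigma W^{-2},\qquad V=\sum_{i\le n}v_iv_i^*,\qquad G=WRW=(V-zW^{-2})^{-1}.
\]
By~\eqref{eq:df}, we have $\|S\|\le1/n$ and $\Tr S\le2\rho\le1$. These are the bounds that hold in the proportional regime, and they are what makes the classical argument available. For a bounded operator $B$, write
\[
\av B=\Tr(SB),\qquad \tn B=\|B\|\wedge\big(\|B\|_F/\sqrt n\big).
\]
Since $\|S\|_F\le n^{-1/2}$,
\begin{equation}\label{eq:star}
|\av B|\le\tn B,\qquad \|S^{1/2}BS^{1/2}\|_F\le\frac{\tn B}{\sqrt n},\qquad \tn{A_1BA_2}\le\|A_1\|\,\tn B\,\|A_2\| .
\end{equation}

We abbreviate $v=v_n$. A subscript $-$ on an operator or a trace means that the $n$th observation has been removed. For a random variable $\xi$, we write $\xi=\cO(a)$ if $\|\xi\|_{L^{jp}}\le C_ja$ for every integer $j\ge1$, where $C_j$ depends only on $j$, $C_x$, $\nu$ and $\kappa$. By H\"older's inequality, $\cO(a_1)\cO(a_2)=\cO(a_1a_2)$.

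Two scalars and the associated deterministic resolvents will be compared:
\[
b=-z\,\E\hs(z),\qquad c=-zs_n(z),\qquad \Pi_w=(w\,nS-zW^{-2})^{-1}\quad(w\in\{b,c\}).
\]
We write $\Pi=\Pi_c=WMW$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Both $\|G\|$ and $\|G_-\|$ are $\cO(K)$. For $w\in\{b,c\}$, we have $1/(4K)\le|w|\le K$ and $\|\Pi_w\|\le8K^2$.
\end{lemma}

\subsection{Removing one observation}
The resolvent identity reads $G-\Pi_w=\Pi_w(w\,nS-V)G$. In particular, $G-\Pi_w$ is trace class, and so is $G_--\Pi_w$ for the same reason. Since the observations are exchangeable, every deterministic bounded $B$ satisfies
\begin{equation}\label{eq:master}
\E\Tr\big(B(G-\Pi_w)\big)=n\Big(w\,\E\av{GB\Pi_w}-\E[v^*GB\Pi_wv]\Big).
\end{equation}
Two estimates are now needed: traces are close to their means, and the two terms on the right of~\eqref{eq:master} nearly cancel.

\begin{lemma}[Fluctuations]\label{lem:fluct}
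Let $B$ be deterministic with $\tn B\le1$. Put $\Phi_1=\Tr(B(G-\Pi))$ and $\Phi_2=\Tr(BG\,nS\,G')$. For $r=1,2$,
\[
\Phi_r-\Phi_{r,-}=\cO(K^{3r}),\qquad \Phi_r-\E\Phi_r=\cO(p^{3/2}K^{3r+2}).
\]
\end{lemma}

\begin{lemma}[Expectations]\label{lem:expect}
Let $B$ be deterministic with $\tn B\le1$. Then
\begin{align}
|b-c|&\le CK^9/n,\label{eq:e0}\\
\big|\E[v^*GBv]-c\,\E\av{GB}\big|&\le CK^{10}/n,\label{eq:e1}\\
\big|\E[v^*G'BGv]-cc'\,\E\av{G'BG}\big|&\le CK^{12}/n.\label{eq:e2}
\end{align}
\end{lemma}

\subsection{Single and mixed resolvents}
The two lemmas give the following estimates.

\begin{theorem}[Resolvent equivalents]\label{thm:core}
Let $B$ be deterministic and bounded, and put $f_B(\zeta)=\zeta\Tr\big(B(G(\zeta)-\Pi(\zeta))\big)$ for $\zeta\in\D$. Then
\begin{align}
\big\|\Tr\big(B(G-\Pi)\big)\big\|_{L^p}&\le Cp^{3/2}K^{12}\tn B,\label{eq:single}\\
\big\|f_B[z,z']\big\|_{L^p}&\le Cp^{3/2}K^{13}\tn B,\label{eq:divided}\\
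\big\|\Tr\big(B(G\,nS\,G'-\omega[z,z']\,\Pi\,nS\,\Pi')\big)\big\|_{L^p}&\le Cp^{3/2}K^{15}\tn B.\label{eq:mixed}
\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:core} also contains the technical Theorems~4 and~5 of~\cite{C}. For a weight $Q$, take $B=zW^{-1}QW^{-1}$ with $\lambda=\lambda_n+|z|$, or $B=S^{1/2}QS^{1/2}$ with $\lambda=\lambda_n$. The derivative bounds there follow from Cauchy's estimate on circles of radii $|z_-|/2$ and $|z'_-|/2$.
\end{remark}

\section{Discussion}
Two limitations of~\cite{C} remain.
\begin{description}
\item[Local scales.] We have not optimized the exponents. Optimal local laws are known in the proportional regime~\cite{KY,FMPW,MM}. The argument here does not give them for trace-class covariances, because it bounds each resolvent by its operator norm.
\item[Discontinuous filters.] Theorem~\ref{thm:risk} does not cover principal component regression. A sharp spectral cutoff would need more information near the real axis than Theorem~\ref{thm:core} provides at the rate $n^{-1}$.
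\end{description}

\section*{Statement of AI use}
This paper, including its proofs, was written by an AI system.

\appendix

\section{Technical lemmas}
We first state the two general concentration bounds that we quote.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] Let $Z$ be a complex-valued symmetric function of i.i.d.\ variables $x_1,\dots,x_n$, and let $Z_-$ be any function of $x_1,\dots,x_{n-1}$. For $q\ge2$ and a universal constant $C$,
\[
\|Z-\E Z\|_{L^q}\le C\sqrt{qn}\,\|Z-Z_-\|_{L^q}.
\]
\item[(ii)] Let $Y_1,\dots,Y_k$ be i.i.d.\ in $\cH$, and let $\phi:\R\to[0,L]$ be $\ell$-Lipschitz with $\phi(0)=0$. Put
\[
Z=\sup_{\|e\|=1}\frac1k\sum_{i\le k}\big(\E\phi(e^*Y_i)-\phi(e^*Y_i)\big).
\]
Then $\E Z\le2\ell\,(\E\|Y_1\|^2/k)^{1/2}$, and $\P(Z>\E Z+t)\le e^{-2kt^2/L^2}$ for $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may take $Z$ real. Let $Z^{(i)}$ be obtained by resampling $x_i$. The moment Efron--Stein inequality \cite[Theorem~2]{BBLM} bounds $\|Z-\E Z\|_{L^q}$ by $C\sqrt q\,\|\sum_i(Z-Z^{(i)})^2\|_{L^{q/2}}^{1/2}$. By symmetry and Minkowski's inequality, this is at most $C\sqrt{qn}\,\|Z-Z^{(n)}\|_{L^q}$. Finally, $Z-Z_-$ and $Z^{(n)}-Z_-$ have the same law.

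For (ii), symmetrization and contraction \cite[Chapter~11]{BLM} give $\E Z\le(2\ell/k)\,\E\|\sum_i\epsilon_iY_i\|$, with independent signs $\epsilon_i$. Now apply Jensen's inequality. The tail bound is the bounded differences inequality \cite[Chapter~6]{BLM}.
\end{proof}

The next lemma controls all scalar denominators. For $z\in\D$, write $-z=|z|e^{\iu\vartheta}$ with $|\vartheta|<\pi$, and put $\gamma=\cos(\vartheta/2)$. Let $\cC_z$ be the closed convex cone of complex numbers with argument between $0$ and $-\vartheta$.

\begin{lemma}[Cone]\label{lem:cone}
We have $\gamma\ge|z_-|/(2|z|)$. If $u=\int(t-z)^{-1}\mu(\de t)$ for a finite positive measure $\mu$ on $[0,\infty)$, then
\[
u\in\cC_z,\qquad |u|\ge\gamma\int\frac{\mu(\de t)}{|t-z|},\qquad |1+u|\ge\gamma(1+|u|).
\]
\end{lemma}
\begin{proof}
First, $2\gamma|z|=\big||z|-z\big|\ge|z_-|$. Next, $\cC_z$ contains $1$ and $(t-z)^{-1}$ for all $t\ge0$. Every $w\in\cC_z$ satisfies $\Re(e^{\iu\vartheta/2}w)\ge\gamma|w|$, and the left side is additive in $w$.
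\end{proof}

For $u\notin(-\infty,0]$, define $a(u)\in\ell^2$ and $t(u)\ge0$ by
\[
a_j(u)=\frac{\sqrt n\,\sigma_ju}{1+n\sigma_ju},\qquad t(u)=\sum_j\frac{\sigma_j}{|1+n\sigma_ju|^2}.
\]
The function $F$ of~\eqref{eq:mp} satisfies
\begin{align}
F(u)-F(s)&=\frac{u-s}{us}\Big(1-\sum_ja_j(u)a_j(s)\Big),\label{eq:Fdiff}\\
\frac{1-\|a(u)\|^2}u&=t(u)-F(u).\label{eq:Fnorm}
\end{align}
The first identity is a direct subtraction. For the second, write each $(1+n\sigma_ju)^{-1}$ as $(1+n\sigma_j\bar u)/|1+n\sigma_ju|^2$.

\begin{lemma}[Stability]\label{lem:stability}
Let $z\in\D$ and $u,s\in\cC_z\setminus\{0\}$. If $F(s)=z$ and $F(u)=z+\epsilon$ with $|\epsilon|\le|z_-|/2$, then $|u-s|\le4|u||\epsilon|/|z_-|$.
\end{lemma}
\begin{proof}
Apply the real-linear functional $\ell(w)=\Re(e^{-\iu\vartheta/2}w)$ to~\eqref{eq:Fnorm}. We have $0<\ell(1/u)\le1/|u|$, $\ell(t(u))\ge0$, and $\ell(-z)=\gamma|z|\ge|z_-|/2$. Hence $\|a(u)\|\le1$. The same computation for $s$, with $\epsilon=0$, gives $1-\|a(s)\|^2\ge|s||z_-|/2$. By Cauchy--Schwarz,
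\[
\Big|1-\sum_ja_j(u)a_j(s)\Big|\ge1-\|a(s)\|\ge\frac{|s||z_-|}4 .
\]
Substituting this in~\eqref{eq:Fdiff} proves the claim.
\end{proof}

\begin{lemma}[The deterministic law]\label{lem:existence}
There is a probability measure $\mu_n$ on $[0,\infty)$ whose Stieltjes transform $s_n$ solves~\eqref{eq:mp} on $\D$. It is the only solution with positive imaginary part when $\Im z>0$, and the only positive solution when $z<0$. Moreover, for $\lambda>0$,
\begin{equation}\label{eq:mass}
1-\lambda s_n(-\lambda)\le\Tr\big(\Sigma(n\Sigma+\lambda)^{-1}\big).
\end{equation}
\end{lemma}
\begin{proof}
If finitely many $\sigma_j$ are nonzero, the measure exists: it is the Marchenko--Pastur law of the Gram matrix~\cite{MP,SB}. In general, truncate the sequence $(\sigma_j)$ and take a vague subsequential limit $\mu_n$ of these laws. Their transforms converge pointwise on $\D$, and each solves the truncated form of
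\[
1+zs=\sum_j\frac{\sigma_js}{1+n\sigma_js}.
\]
By Lemma~\ref{lem:cone}, the $j$th term is bounded by $\sigma_j/(\gamma|z_-|)$, so the equation passes to the limit. At $z=-\lambda$, the bound $0\le s\le1/\lambda$ gives~\eqref{eq:mass}. Letting $\lambda\to\infty$ shows that $\mu_n$ has mass one.

For uniqueness, any solution $u$ of the stated kind has $\|a(u)\|<1$ by~\eqref{eq:Fnorm}, taking imaginary parts if $\Im z>0$. Now apply~\eqref{eq:Fdiff}.
\end{proof}

The last lemma removes a polynomial singularity of a bound along the real axis.

\begin{lemma}[Weighted mean value inequality]\label{lem:mean}
Let $f$ be holomorphic near the disk $|\zeta-z|\le r$, and let $k$ be a positive integer. Then
\[
|f(z)|\le\frac1{2\pi r}\int_{|\zeta-z|=r}|f(\zeta)|\Big(\frac{2|\Im\zeta|}r\Big)^k\,|\de\zeta| .
\]
\end{lemma}
\begin{proof}
The polynomial $P(\zeta)=(\zeta-z)(\zeta-\bar z)-r^2$ has $P(z)=-r^2$. On the circle it equals $(\zeta-z)(\zeta-\bar\zeta)$, whose modulus is $2r|\Im\zeta|$. Apply the mean value property to $fP^k$.
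\end{proof}

\section{Proofs for Section~\ref{sec:spectrum}: The spectral law}\label{app:spectrum}
We deduce Theorem~\ref{thm:spectrum} from Lemmas~\ref{lem:fluct} and~\ref{lem:expect}.

\paragraph{Part I: The Stieltjes transform.}
Take $z'=z$ and $\lambda=\lambda_n+|z|$, so that $K\le2K_n(z)$. The operators $T$ and $XX^*$ have the same nonzero eigenvalues, so
\begin{equation}\label{eq:gram}
\Tr(VG)=\Tr(TR)=n\big(1+z\hs(z)\big).
\end{equation}
Since $zR=TR-I$, the variable $n\hs(z)$ differs from $\Tr(R-M)=\Tr(W^{-2}(G-\Pi))$ by a deterministic constant. As $\|W^{-2}\|\le1/|z|$, Lemma~\ref{lem:fluct} gives
\[
\|\hs(z)-\E\hs(z)\|_{L^p}\le\frac{Cp^{3/2}K^5}{n|z|}.
\]
By~\eqref{eq:e0}, $|\E\hs(z)-s_n(z)|=|b-c|/|z|\le CK^9/(n|z|)$. This proves (i).

\paragraph{Part II: Interval masses.}
Let $Y$ be a standard Cauchy variable, and put $f_\pm(t)=\P(t+\eta Y\in J_{h/2}^\pm)$. With $\delta=\P(|\eta Y|>h/2)\le4\eta/(\pi h)$, we have
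\[
\ind_J-\delta\le f_+\le\ind_{J_h^+}+\delta,\qquad \ind_{J_h^-}-\delta\le f_-\le\ind_J+\delta .
\]
Fubini's theorem gives $\int f_\pm\,\de(\hmu-\mu_n)=\pi^{-1}\int_{J_{h/2}^\pm}\Im(\hs-s_n)(t+\iu\eta)\,\de t$. Therefore
\[
|\hmu(J)-\mu_n(J)|\le\mathcal E+2\delta+\mu_n(J_h^+\setminus J_h^-),\qquad
\mathcal E=\frac1\pi\int_{J_h^+}|\hs-s_n|(t+\iu\eta)\,\de t .
\]
Bound $\|\mathcal E\|_{L^p}$ by Minkowski's inequality and part (i), with $\kappa=3$ and $p=3\log n$. Markov's inequality gives $\mathcal E\le e^{D/3}\|\mathcal E\|_{L^p}$ with probability at least $1-n^{-D}$. This proves (ii). \qed

\section{Proofs for Section~\ref{sec:risk}: The risk of spectral filters}\label{app:risk}
We deduce Theorem~\ref{thm:risk} from Theorem~\ref{thm:core} with $\lambda=\lambda_n$. We may assume $\P(\cA_n)>0$.

\paragraph{Part I: Contour representation.}
Apply Cauchy's formula on $\Omega$ intersected with a large disk. The outer arcs contribute $o(1)$ because $\psi(z/n)\to0$. Using also $\psi(0)=1$, we obtain for $t\in\{0\}\cup I_n$
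\[
\psi(t/n)=\int_\Gamma\frac z{z-t}\,\alpha(\de z),\qquad
\frac tn\,\varphi(t/n)=\int_\Gamma\frac t{t-z}\,\alpha(\de z).
\]
On $\cA_n$, the spectrum of $T$ is a finite subset of $\{0\}\cup I_n$, so
\[
\mathscr V=\tau^2\iint\Tr(\Sigma RTR')\,\alpha(\de z)\alpha(\de z'),\qquad
\mathscr B=\iint zz'\beta^*R\Sigma R'\beta\;\alpha(\de z)\alpha(\de z').
\]
The operator $RTR'$ is the divided difference of $zR(z)$, and~\eqref{eq:mp} says that $z\Tr(\Sigma M)=\omega(z)-z$. Hence, on $\cA_n$,
\begin{equation}\label{eq:contour}
\mathscr V-\mathsf V=\tau^2\iint\chi_1\,\de\alpha\,\de\alpha,\qquad
\mathscr B-\mathsf B=\iint\chi_2\,\de\alpha\,\de\alpha,
\end{equation}
where, with $f_S(z)=z\Tr(\Sigma(R-M))$,
\[
\chi_1(z,z')=f_S[z,z'],\qquad
\chi_2(z,z')=zz'\beta^*\big(R\Sigma R'-\omega[z,z']M\Sigma M'\big)\beta .
\]
The bounds in Part III also show that these integrals converge absolutely.

On $\cA_n$, both $\chi_1$ and $\chi_2$ are holomorphic in each variable on $\C\setminus I_n$. Indeed, $zR(z)$ equals $-I$ on $\ker T$, so it has no pole at zero. Also, $s_n$ is holomorphic on $\C\setminus I_n$ and takes no value in $(-\infty,0]$ there. Thus $\omega$ and $zM=-(I+ns_n\Sigma)^{-1}$ are holomorphic on that set.

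\paragraph{Part II: Bounds off the real axis.}
Let $\zeta,\zeta'\notin\R$ and $K=K_n(\zeta)\vee K_n(\zeta')$. Apply~\eqref{eq:divided} with $B=S$, for which $\tn B\le1/n$. Apply~\eqref{eq:mixed} with $B=n^{-1}W^{-1}\beta\beta^*W^{-1}$, for which $\tn B\le n^{-3/2}\|W^{-1}\beta\|^2$. This gives
\begin{equation}\label{eq:offaxis}
\|\chi_1(\zeta,\zeta')\|_{L^p}\le\frac{Cp^{3/2}K^{13}}n,\qquad
\|\chi_2(\zeta,\zeta')\|_{L^p}\le\frac{Cp^{3/2}K^{15}|\zeta\zeta'|\,\|W^{-1}\beta\|^2}{n^{3/2}} .
\end{equation}

\paragraph{Part III: Bounds on the contour.}
Fix $z\in\Gamma$, let $d=\dist(z,I_n)$, and consider the circle $|\zeta-z|=d/2$. The weight in Lemma~\ref{lem:mean} is the $k$th power of $\varpi(\zeta)=4|\Im\zeta|/d$. We have $|\Im z|\le d\le|z|+n\eta_n$ and $|\zeta_-|\ge|\Im\zeta|$. Hence the nonreal points of the circle satisfy
\[
\varpi(\zeta)\le6,\qquad
K_n(\zeta)\varpi(\zeta)\le\frac{4(|z|+d/2+\lambda_n)}d\le4\Delta,\qquad
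|\zeta|\le2(|z|\vee n\eta_n).
\]
Choose the analogous circle and weight $\varpi'$ around $z'\in\Gamma$. On the product of the two circles, $K\varpi(\zeta)\varpi'(\zeta')\le24\Delta$ almost everywhere.

On $\cA_n$, apply Lemma~\ref{lem:mean} in each variable, with $k=13$ for $\chi_1$ and $k=15$ for $\chi_2$. Then take $L^p$ norms and use Minkowski's inequality and~\eqref{eq:offaxis}. The weights absorb the powers of $K$, which leaves
\begin{align*}
\|\ind_{\cA_n}\chi_1(z,z')\|_{L^p}&\le Cp^{3/2}\Delta^{13}n^{-1},\\
\|\ind_{\cA_n}\chi_2(z,z')\|_{L^p}&\le Cp^{3/2}\Delta^{15}n^{-3/2}\|W^{-1}\beta\|^2(|z|\vee n\eta_n)(|z'|\vee n\eta_n).
\end{align*}
Since $\|W^{-1}\beta\|^2=\beta^*(n\Sigma+\lambda_n)^{-1}\beta$, integrating these bounds in~\eqref{eq:contour} proves the theorem. \qed

\section{Proofs for Section~\ref{sec:core}: The leave-one-out argument}\label{app:core}

\subsection{Proof of Lemma~\ref{lem:apriori}}

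\paragraph{Part I: The sample resolvents.}
Let $N=\|W(T_-+\lambda)^{-1}W\|=\|(V_-+\lambda W^{-2})^{-1}\|$. For $t\ge0$, we have $(t+\lambda)/|t-z|\le2K$. Factoring
\[
R=(T+\lambda)^{-1/2}\,\big[(T+\lambda)R\big]\,(T+\lambda)^{-1/2}
\]
and using $T\succeq T_-$ gives $\|G\|\le2KN$. Likewise $\|G_-\|\le2KN$. It remains to show that $N=\cO(1)$.

Apply Lemma~\ref{lem:tools}(ii) with $k=n-1\ge n/2$, $Y_i=\sqrt n\,v_i$ and $\phi(t)=t^2\wedge L$, so that $\ell=2\sqrt L$. Since $\E\|Y_1\|^2/k\le4\rho$, we get
\[
\E Z\le4\sqrt{4L\rho}=\tfrac12,\qquad \P(Z>\tfrac58)\le e^{-n/(64L^2)} .
\]
For a unit vector $e\in\cH$, we have $\E(e^*Y_1)^2=e^*nSe\le1$, and hence $\E(e^*Y_1)^4\le L$. The inequality $\phi(t)\ge t^2-t^4/(4L)$ then gives $\E\phi(e^*Y_1)\ge e^*nSe-\frac14$. On the event $Z\le\frac58$, therefore,
\[
2e^*V_-e\ge\frac1k\sum_{i\le k}\phi(e^*Y_i)\ge e^*nSe-\tfrac78\qquad\text{for all unit }e .
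\]
Adding $\lambda W^{-2}=I-nS$ shows that $N\le16$ on this event. In all cases, $N\le\|W\|^2/\lambda\le1+n^{1+\nu}$. Thus
\[
\|N\|_{L^{jp}}\le16+(1+n^{1+\nu})\exp\Big(-\frac n{64L^2j\kappa\log n}\Big)\le C_j .
\]

\paragraph{Part II: The deterministic resolvents.}
Write $w=-zu$, where $u$ is the Stieltjes transform at $z$ of $\mu=\mu_n$ or $\mu=\E\hmu$. In both cases,
\[
\int\frac t{t+\lambda}\,\mu(\de t)\le\Tr S\le\tfrac12 .
\]
For $\mu_n$, this is~\eqref{eq:mass}. For $\E\hmu$, Jensen's inequality gives $\E[e_j^*T(T+\lambda)^{-1}e_j]\le n\sigma_j/(n\sigma_j+\lambda)$, and we sum over $j$.

Since $|t-z|\le(t+\lambda)(\lambda+|z|)/\lambda$, Lemma~\ref{lem:cone} yields $|u|\ge\gamma/(2(\lambda+|z|))$. Hence $|w|\ge1/(4K)$. The bound $|w|\le K$ follows from $|u|\le1/|z_-|$. Finally, $\Pi_w$ is diagonal in the basis $(e_j)$, and by Lemma~\ref{lem:cone} its entries have modulus
\[
\frac{n\sigma_j+\lambda}{|z|\,|1+n\sigma_ju|}
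\le\frac2{|z_-|}\cdot\frac{n\sigma_j+\lambda}{1+n\sigma_j|u|}
\le\frac2{|z_-|}\Big(\frac1{|u|}\vee\lambda\Big)\le8K^2 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:fluct}}
Suppose that $A$ depends only on $v_1,\dots,v_{n-1}$ and that $\tn A=\cO(a)$. Apply Proposition~\ref{prop:hw} conditionally, and use~\eqref{eq:star} and $p\le C\sqrt n$. This gives
\begin{equation}\label{eq:qf}
v^*Av-\av A=\cO(pa/\sqrt n),\qquad \av A=\cO(a),\qquad v^*Av=\cO(a).
\end{equation}
Put $q=v^*G_-v$, $g=(1+q)^{-1}$ and $g_0=(1+\av{G_-})^{-1}$. Both $q=x_n^*R_-x_n$ and $\av{G_-}=\Tr(\Sigma R_-)$ are Stieltjes transforms of finite positive measures on $[0,\infty)$. Lemma~\ref{lem:cone} and~\eqref{eq:qf} therefore give
\begin{equation}\label{eq:g}
|g|\vee|g_0|\le2K,\qquad g-g_0=gg_0(\av{G_-}-q)=\cO(pK^3/\sqrt n).
\end{equation}

The Sherman--Morrison formula reads
\begin{equation}\label{eq:sm}
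G=G_--g\,G_-vv^*G_-,\qquad Gv=g\,G_-v,\qquad v^*G=g\,v^*G_- .
\end{equation}
With $H=G_-\,nS\,G'_-$, for which $\|H\|=\cO(K^2)$, it follows that
\begin{align*}
\Phi_1-\Phi_{1,-}&=-g\,v^*G_-BG_-v,\\
\Phi_2-\Phi_{2,-}&=-g\,v^*HBG_-v-g'\,v^*G'_-BHv+gg'\,(v^*Hv)(v^*G'_-BG_-v).
\end{align*}
Each factor $g$ or $g'$ is $\cO(K)$. By~\eqref{eq:qf}, each quadratic form containing $j$ resolvents is $\cO(K^j)$. So the first line is $\cO(K^3)$, and the three terms of the second line are $\cO(K^4)$, $\cO(K^4)$ and $\cO(K^6)$. This proves the first claim.

Let $\Psi_r$ be obtained from these expressions by replacing $g,g'$ with $g_0,g_0'$ and each $v^*Av$ with $\av A$. Then $\Psi_r$ does not depend on $v$. By~\eqref{eq:qf} and~\eqref{eq:g}, each replacement preserves the bound on its factor, and changes that factor by $\cO(pK^2/\sqrt n)$ times this bound. Replacing one factor at a time gives
\[
\Phi_r-\Phi_{r,-}-\Psi_r=\cO(pK^{3r+2}/\sqrt n).
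\]
The second claim follows from Lemma~\ref{lem:tools}(i) with $Z=\Phi_r$ and $Z_-=\Phi_{r,-}+\Psi_r$. \qed

\subsection{Proof of Lemma~\ref{lem:expect}}
We take $p=2$ in the notation $\cO$ and keep $q$ and $g$ from the previous proof. Set
\[
\xi_1=v^*G_-Bv,\qquad \xi_2=v^*G'_-BG_-v,\qquad m_1=\E\av{GB},\qquad m_2=\E\av{G'BG}.
\]
By~\eqref{eq:sm}, $v^*GBv=g\xi_1$ and $v^*G'BGv=gg'\xi_2$. Also $\xi_r=\cO(K^r)$ and $m_r=O(K^r)$. The left sides of \eqref{eq:e0}, \eqref{eq:e1} and \eqref{eq:e2} are thus $O(K)$, $O(K^2)$ and $O(K^4)$, which proves the lemma when $n\le C_0K^8$. From now on we assume $n>C_0K^8$, for a constant $C_0\ge1$ chosen in Part II.

We have $v^*Gv=gq=1-g$. By exchangeability and~\eqref{eq:gram}, $\E[v^*Gv]=1+z\E\hs(z)=1-b$. Hence $b=\E g$.

\paragraph{Part I: Decoupling with the factor $b$.}
Up to an additive constant, $\av{GB}$ is the trace $\Phi_1$ with weight $BS$, and $\tn{BS}\le1/n$. Moreover, $\av{G'BG}=\Phi_2/n$. Lemma~\ref{lem:fluct} and~\eqref{eq:qf} therefore give
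\[
\E\xi_r=m_r+O(K^{3r}/n),\qquad \xi_r-\E\xi_r=\cO\big(K^r/\sqrt n+K^{3r+2}/n\big).
\]
Since $\sqrt n\ge K^4$, the last bound is $\cO(K/\sqrt n)$ for $r=1$ and $\cO(K^4/\sqrt n)$ for $r=2$.

Taking $r=1$ and $B=I$ shows that $q-\E q=\cO(K/\sqrt n)$. Lemma~\ref{lem:cone} applies also to $\E q$, so $g-(1+\E q)^{-1}=\cO(K^3/\sqrt n)$. It follows that $g-b=\cO(K^3/\sqrt n)$, and the same holds for $g'-b'$. Now
\begin{align*}
\E[g\xi_1]-b\,\E\xi_1&=\E[(g-b)(\xi_1-\E\xi_1)],\\
\E[gg'\xi_2]-bb'\,\E\xi_2&=\E[(g-b)(g'-b')\xi_2]+\E\big[\big(b(g'-b')+b'(g-b)\big)(\xi_2-\E\xi_2)\big].
\end{align*}
Every term on the right contains two centered factors. Inserting their bounds and replacing $\E\xi_r$ by $m_r$ yields
\begin{align}
\E[v^*GBv]&=b\,\E\av{GB}+O(K^4/n),\label{eq:d1}\\
\E[v^*G'BGv]&=bb'\,\E\av{G'BG}+O(K^8/n).\label{eq:d2}
\end{align}

\paragraph{Part II: Replacing $b$ by $c$.}
We use~\eqref{eq:d1} twice. With $B=I$, it gives $1-b=b\,\E\av G+O(K^4/n)$. Next, apply it with the weight $S\Pi_b$, for which $\tn{S\Pi_b}\le8K^2/n$, and substitute in~\eqref{eq:master} with $B=S$ and $w=b$. This gives $\E\av G=\av{\Pi_b}+O(K^6/n)$. Since $|b|\ge1/(4K)$, we conclude that
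\[
b^{-1}-1-\av{\Pi_b}=O(K^6/n).
\]
For $u=\E\hs(z)=-b/z$, the definitions of $F$ and $\Pi_b$ give $F(u)=z/b-z\av{\Pi_b}$. Therefore $\epsilon=F(u)-z$ satisfies
\[
|\epsilon|\le C|z|K^6/n\le C|z_-|K^7/n .
\]
The constant here does not depend on $C_0$, so we may choose $C_0$ to ensure $|\epsilon|\le|z_-|/2$. Lemma~\ref{lem:stability} then gives
\[
|b-c|=|z|\,|u-s_n(z)|\le4|b|\,|\epsilon|/|z_-|\le CK^8/n .
\]
The same bound holds at $z'$. This proves~\eqref{eq:e0}. Substituting it in~\eqref{eq:d1} and~\eqref{eq:d2} proves~\eqref{eq:e1} and~\eqref{eq:e2}. \qed

\subsection{Proof of Theorem~\ref{thm:core}}
By homogeneity, we may assume $\tn B\le1$.

\paragraph{Part I: The single resolvent.}
Apply~\eqref{eq:e1} with the weight $B\Pi$, for which $\tn{B\Pi}\le8K^2$. By~\eqref{eq:master} with $w=c$, this gives $\E\Phi_1=O(K^{12})$. Adding the fluctuation bound of Lemma~\ref{lem:fluct} proves~\eqref{eq:single}.

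\paragraph{Part II: The divided difference.}
By symmetry, assume $|z_-|\ge|z'_-|$. If $|z-z'|\ge|z_-|/4$, then
\[
|f_B[z,z']|\le\frac{4|f_B(z)|}{|z_-|}+\frac{4|f_B(z')|}{|z'_-|},
\]
and~\eqref{eq:single} gives~\eqref{eq:divided}. Otherwise, Cauchy's formula gives
\[
f_B[z,z']=\frac1{2\pi\iu}\oint_{|\zeta-z|=|z_-|/2}\frac{f_B(\zeta)\,\de\zeta}{(\zeta-z)(\zeta-z')} .
\]
On this circle, $|\zeta-z'|\ge|z_-|/4$, $|\zeta|\le2|z|$ and $(|\zeta|+\lambda)/|\zeta_-|\le3K$. Minkowski's inequality and~\eqref{eq:single} at $\zeta$ again give~\eqref{eq:divided}.

\paragraph{Part III: The mixed resolvent.}
The resolvent identity and the formula $zM=-(I+ns_n(z)\Sigma)^{-1}$ give
\[
zG-z'G'=(z-z')\,GVG',\qquad z\Pi-z'\Pi'=(z-z')\,cc'\,\omega[z,z']\,\Pi\,nS\,\Pi' .
\]
Let $\phi_2=\omega[z,z']\Tr(B\Pi\,nS\,\Pi')$. Then
\[
f_B[z,z']=\Tr(BGVG')-cc'\phi_2,
\]
and this extends to $z=z'$ by continuity. By exchangeability and~\eqref{eq:e2},
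\[
\E\Tr(BGVG')=n\,\E[v^*G'BGv]=cc'\,\E\Phi_2+O(K^{12}).
\]
Hence~\eqref{eq:divided} with $p=2$ gives $|cc'|\,|\E\Phi_2-\phi_2|\le CK^{13}$. Since $|cc'|\ge1/(16K^2)$, we obtain $|\E\Phi_2-\phi_2|\le CK^{15}$. Adding the fluctuation bound of Lemma~\ref{lem:fluct} proves~\eqref{eq:mixed}. \qed

\end{document}
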